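\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\ped}{\mathrm{ped}}
\newcommand{\psd}{\mathrm{psd}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\ent}{\mathrm{h}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The Constants Relating Pandichotomic Dimension and Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{pandichotomous} in~$\R^d$ if, however its edges are labeled short and long, its vertices can be placed in~$\R^d$ so that all short edges are shorter than all long ones. Angelini et al.\ (SoCG 2025) proved that the least such~$d$ lies between $k/14.46$ and~$k$, where $k$ is the degeneracy of the graph. They asked whether the upper bound is attained by a bipartite graph for every $k\ge3$. We prove that it is.

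In the lower bound we replace $14.46$ by $9.35$, and we show that no constant below $7.5$ is possible. More precisely, an $n$-vertex graph that is pandichotomous in~$\R^d$ has fewer than $4.675\,dn$ edges, and there are bipartite graphs of minimum degree $(7.5-o(1))d$ that are pandichotomous in~$\R^d$. This determines the optimal constants for edge density and degeneracy up to a factor of~$5/4$. For bipartite graphs, both constants converge as $d\to\infty$, and their limits differ by a factor of exactly two.
\end{abstract}

\section{Introduction}

Data on similarity or preference often records only whether certain pairs of objects are near or far. A \emph{dichotomous ordinal graph} captures such data: it is a graph in which each edge is labeled \emph{short} or \emph{long}. A \emph{geometric realization} places the vertices in a metric space so that some threshold separates the lengths of the short edges from the greater lengths of the long ones. Realizations on the line and in the plane were studied by Alam, Kobourov, Pupyrev, and Toeniskoetter~\cite{AKPT} and by Angelini, Bekos, Gronemann, and Symvonis~\cite{ABGS}.

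Angelini, Cornelsen, Haase, Hoffmann, Katsanou, Montecchiani, Steiner, and Symvonis~\cite{source} call a graph~$G$ \emph{pandichotomous} in a space if all labelings of its edges can be realized there. The \emph{pandichotomic Euclidean dimension} $\ped(G)$ is the least~$d$ for which this holds in~$\R^d$, and $\psd(G)$ is the least~$d$ for which it holds on the sphere~$\Sp^d$. Their main result compares these parameters with the \emph{degeneracy} $\dg(G)$, the largest minimum degree of a subgraph of~$G$. They realize all $d$-degenerate graphs in~$\R^d$, and they use a theorem of Warren~\cite{Warren} to show that an $n$-vertex graph that is pandichotomous in~$\R^d$ has fewer than $7.23\,dn$ edges. Consequently,
\begin{equation}\label{eq:old}
  \dg(G)/14.46\le\ped(G)\le\dg(G).
\end{equation}

Both inequalities leave a question open. The upper bound is shown in~\cite{source} to be tight up to an additive one, and to be attained for degeneracy three by a graph that is not bipartite. The authors ask whether bipartite graphs attain it for every degeneracy $k\ge3$, and they expect a positive answer. As for the lower bound, $d$-degenerate graphs show only that $7.23$ cannot be replaced by a number below one. The same value results from the theorem of Alon, Frankl, and R\"odl~\cite{AFR} that $n\times n$ sign matrices have sign-rank at most $(1/2+o(1))n$. One edge per coordinate is in fact the truth for a related problem: if every \emph{total order} of the edge lengths must be realizable, then the maximum number of edges is $dn+o(n)$ for fixed~$d$, as Maldonado, Mart\'inez-Sandoval, Raggi, and Rold\'an-Pensado~\cite{MMRR} recently proved.

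\paragraph{Results.}
In Section~\ref{sec:tight}, we answer the question on the upper bound in~\eqref{eq:old}: for every $k\ge2$ some bipartite graph satisfies $\ped(G)=\dg(G)=k$ (Theorem~\ref{thm:tight}).

In Section~\ref{sec:upper}, we lower the constants $7.23$ and $14.46$ to $4.675$ and $9.35$ (Theorem~\ref{thm:upper}). This step is short. It follows the counting argument of~\cite{source}, with Warren's theorem replaced by a sharper known estimate~\cite{BSW}.

Our main work is in Section~\ref{sec:dense}, where we show that the new constants are within a factor of~$5/4$ of the optimal ones. We construct bipartite graphs of minimum degree $(7.5-o(1))d$ that are pandichotomous on~$\Sp^{d-1}$ and in~$\R^d$. So a single coordinate can serve $3.75-o(1)$ edges, even when the labels are chosen by an adversary. We also prove that there is a constant~$\beta$ such that, among bipartite graphs that are pandichotomous in~$\R^d$, the supremum of the number of edges per vertex is $(\beta+o(1))d$ and the largest degeneracy is $(2\beta+o(1))d$ (Theorem~\ref{thm:dense}). We obtain $3.75\le\beta<4.675$, but we do not determine~$\beta$ exactly.

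\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\ent(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$. A labeling of a graph is identified with a \emph{signing} $\sigma\in\{\pm1\}^E$, where $+1$ means short. Signings are multiplied edge by edge. After scaling and perturbing a realization in~$\R^d$, we may assume that the vertices are distinct, short edges have length less than one, and long edges have length greater than one.

As in~\cite{source}, we obtain spherical realizations from scalar products: normalize the vectors and use the angle $\pi/2$ as the threshold.

\begin{observation}\label{obs:sphere}
If for every signing~$\sigma$ of~$G$ there are vectors $x_v\in\R^d$ with $\sigma_{uv}\langle x_u,x_v\rangle>0$ for all edges~$uv$, then $G$ is pandichotomous on~$\Sp^{d-1}$ and in~$\R^d$.
\end{observation}

A \emph{sign pattern} of real functions $f_1,\dots,f_m$ is the vector of their signs at a point where none of them vanishes. Choosing the pattern to agree or to disagree with a given coefficient vector yields the following.

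\begin{observation}\label{obs:signs}
If $f_1,\dots,f_m$ attain all $2^m$ sign patterns on a set~$X$, then each nontrivial linear combination of them takes both signs on~$X$.
\end{observation}

We use two probabilistic tools. The Lov\'asz Local Lemma~\cite{AS} states that finitely many events of probability at most~$q$, each mutually independent of all but at most~$D$ others, can be avoided simultaneously if $eq(D+1)\le1$. The bounded differences inequality~\cite{McD} implies that if $S\subseteq\{\pm1\}^m$ has density~$\rho>0$ and $\sigma$ is uniformly random, then for $t\ge0$ the Hamming distance satisfies
\begin{equation}\label{eq:conc}
  \Pr\Bigl[\operatorname{dist}(\sigma,S)>\sqrt{(m/2)\ln(1/\rho)}+t\Bigr]\le e^{-2t^2/m}.
\end{equation}

\section{Graphs Whose Dimension Equals Their Degeneracy}\label{sec:tight}

This section settles the upper bound in~\eqref{eq:old}.

\begin{theorem}\label{thm:tight}
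For every $d\ge1$, there is a bipartite graph~$G$ of degeneracy $d+1$ that is not pandichotomous in~$\R^d$. Thus $\ped(G)=\dg(G)=d+1$.
\end{theorem}

Call a finite set $P\subset\R^d$ \emph{shattered} if for every $S\subseteq P$ some point~$c_S$ has distance less than one from all points of~$S$ and distance greater than one from all points of $P\setminus S$. The next two lemmas show that if all $(d+1)$-subsets of a point set are shattered, then unit balls cut out no more of its subsets than halfspaces do.

\begin{lemma}\label{lem:radius}
If $\{p_0,\dots,p_d\}\subset\R^d$ is shattered, then these points are affinely independent and their circumsphere has radius less than one.
\end{lemma}

\begin{proof}
The functions $f_i(c)=\norm{c-p_i}^2-1$ attain all sign patterns on the points~$c_S$. An affine dependence $\sum\lambda_ip_i=0$, $\sum\lambda_i=0$ would make $\sum\lambda_if_i$ constant, contrary to Observation~\ref{obs:signs}. By the same observation, no linear functional is positive on all the vectors $(f_0(c_S),\dots,f_d(c_S))$. Hence a convex combination of them, with weights~$\theta_S$, is zero. For $\bar c=\sum_S\theta_Sc_S$ and every~$i$ we get
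\[
  1=\sum_S\theta_S\norm{c_S-p_i}^2=\norm{\bar c-p_i}^2+\sum_S\theta_S\norm{c_S-\bar c}^2 .
\]
The last sum does not depend on~$i$. It is positive, as otherwise some~$c_S$ would have distance one from~$p_i$. So all~$p_i$ lie on a sphere around~$\bar c$ of radius less than one.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $B\subset\R^d$ be a finite set of at least $d+1$ points, all of whose $(d+1)$-subsets are shattered. If a unit sphere has $P\subseteq B$ strictly inside and $B\setminus P$ strictly outside, then some affine function is positive on~$P$ and negative on $B\setminus P$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the polyhedron of all $(c,t)\in\R^d\times\R$ with
\[
  2\langle c,b\rangle+t\ge\norm b^2\quad(b\in P),\qquad
  2\langle c,b\rangle+t\le\norm b^2\quad(b\in B\setminus P).
\]
At a vertex of~$\Pi$, at least $d+1$ inequalities are tight. The corresponding points of~$B$ lie on the sphere with center~$c$ and squared radius $t+\norm c^2$. By Lemma~\ref{lem:radius}, the convex function $t+\norm c^2$ is therefore less than one at every vertex. The given unit sphere yields a point of~$\Pi$ where this function equals one. Thus $\Pi$ is not the convex hull of its vertices, and so it contains a ray.

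The direction of this ray defines a nonzero affine function that is nonnegative on~$P$ and nonpositive on $B\setminus P$. By Lemma~\ref{lem:radius}, it has at most~$d$ zeros in~$B$, and they are affinely independent. Adding a small affine function with the desired signs at these zeros makes all inequalities strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We add a third level to a construction from~\cite{source}. Take a set $A=\{a_0,\dots,a_d\}$ of vertices. Join it completely to a set~$B$ of $2^{d+1}$ vertices, one for each way to label $d+1$ edges to~$A$. Then, for every $(d+1)$-subset $Q\subset B$ and each way to label $d+1$ edges to~$Q$, add a vertex that is joined to~$Q$ with these labels. The resulting graph~$G$ is bipartite, with $B$ as one class. It has minimum degree $d+1$, and every vertex has at most $d+1$ neighbors that were created before it. So $\dg(G)=d+1$.

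Suppose this labeling has a realization in~$\R^d$. The third level shatters all $(d+1)$-subsets of~$B$. Applying Lemma~\ref{lem:flat} to the unit spheres around $a_0,\dots,a_d$, we obtain $d+1$ affine functions that attain all sign patterns on~$B$. But some nontrivial linear combination of $d+1$ affine functions on~$\R^d$ is constant, which contradicts Observation~\ref{obs:signs}. The equality $\ped(G)=d+1$ now follows from~\eqref{eq:old}.
\end{proof}

\section{An Upper Bound on the Edge Density}\label{sec:upper}

We turn to the lower bound in~\eqref{eq:old}.

\begin{theorem}\label{thm:upper}
Let $d\ge1$, and let $G$ have $n$ vertices and $m$ edges. The fraction of signings of~$G$ that can be realized in~$\R^d$ is at most $9^{dn}(5/8)^m$. In particular, if $G$ is pandichotomous in~$\R^d$, then $m\le dn\log_{8/5}9<4.675\,dn$ and $\dg(G)<9.35\,d$.
\end{theorem}

The estimate we need follows from the quadratic case of a bound of Breiding, Sturmfels, and Wang~\cite{BSW} on the number of regions of an arrangement of hypersurfaces, which builds on work of Catanese, Ho\c sten, Khetan, and Sturmfels~\cite{CHKS}. We include a direct proof for completeness.

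\begin{lemma}[see \cite{BSW}]\label{lem:patterns}
The number of sign patterns of polynomials $q_1,\dots,q_m$ of degree at most two in $N$ variables is at most $\sum_k2^k\binom mk\binom Nk\le(5/4)^m\,9^N$.
\end{lemma}

\begin{proof}
For $J\subseteq[m]$ put $q_J=(q_i)_{i\in J}$, and define a map from $\R^N\times\R^J$ to itself by
\[
  \Phi_J(x,\lambda)=\Bigl(x-\sum_{i\in J}\lambda_i\nabla q_i(x),\;q_J(x)\Bigr).
\]
By Sard's theorem, almost all $(a,b)\in\R^N\times\R^m$ have the following properties for all~$J$: (i)~$b_J$ is a regular value of~$q_J$; (ii)~$(a,b_J)$ is a regular value of~$\Phi_J$; and (iii)~$(a,b_J)$ has no preimage with some $\lambda_i=0$. Choose such a pair with $b$ so small that every sign pattern~$\sigma$ of the~$q_i$ is also one of the $q_i-b_i$.

Given~$\sigma$, let $x$ be a point nearest to~$a$ subject to $\sigma_i(q_i(x)-b_i)\ge0$ for all~$i$, and let $J$ be the set of tight constraints. By~(i) there are Lagrange multipliers with $\Phi_J(x,\lambda)=(a,b_J)$ and $\sigma_i\lambda_i\ge0$. By~(iii), the triple $(J,x,\lambda)$ determines~$\sigma$. By~(ii), $(x,\lambda)$ is a nonsingular solution of $N$ equations of bidegree at most $(1,1)$ and $k=|J|$ equations of bidegree at most $(2,0)$. The multihomogeneous B\'ezout theorem~\cite{MS} bounds the number of such solutions by the coefficient of $s^Nt^k$ in $(s+t)^N(2s)^k$, which is $2^k\binom Nk$. Summing over~$J$ gives the first bound. The second follows from
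\[
  \sum_k\binom mk4^{-k}\binom Nk8^k\le(1+1/4)^m(1+8)^N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every realizable signing is a sign pattern of the $m$ polynomials $1-\norm{x_u-x_v}^2$ in $dn$ variables, so Lemma~\ref{lem:patterns} bounds their fraction as stated. If this fraction is one, then $(8/5)^m\le9^{dn}$. The same applies to all subgraphs of~$G$, which bounds the degeneracy.
\end{proof}

\section{Dense Pandichotomous Graphs}\label{sec:dense}

We now show that Theorem~\ref{thm:upper} is not far from optimal.

\begin{theorem}\label{thm:dense}
There is a constant~$\beta$ with $3.75\le\beta<4.675$ such that the following hold.
\begin{enumerate}
\item[(a)] Every $n$-vertex bipartite graph that is pandichotomous in~$\R^d$ has at most $\beta(d+2)n$ edges and degeneracy at most $2\beta(d+2)$.
\item[(b)] As $d\to\infty$, there are bipartite graphs of minimum degree $(2\beta-o(1))d$ that are pandichotomous on~$\Sp^{d-1}$ and in~$\R^d$.
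\end{enumerate}
\end{theorem}

It helps to let each edge have its own bilinear form. A \emph{system} of \emph{dimension}~$K$ on a bipartite graph $H=(U\cup W,E)$ assigns a matrix $M_{uv}\in\R^{K\times K}$ to every edge~$uv$, where $u\in U$ and $v\in W$. It \emph{realizes} a signing~$\sigma$ if there are vectors $x_w\in\R^K$, called a \emph{witness}, with
\[
  \sigma_{uv}\,x_u^\top M_{uv}\,x_v>0\qquad\text{for all }uv\in E.
\]
A system is \emph{complete} if it realizes all signings. Its \emph{load} is $|E|/(K\,|U\cup W|)$. We define $\beta$ as the supremum of the loads of complete systems.

The proof has three parts. Lemma~\ref{lem:graphs} replaces the matrices of a complete system by the standard scalar product. Lemma~\ref{lem:boost} turns a system that realizes almost all signings into a complete one. Both steps preserve the load asymptotically. Finally, Lemma~\ref{lem:most} provides systems of load $3.75-o(1)$ that realize almost all signings.

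\subsection{From Systems to Graphs}

We glue together many copies of~$H$ along a group of unitriangular matrices. Such groups have polynomial growth~\cite{Wolf}, which makes the boundary of the construction negligible.

\begin{lemma}\label{lem:graphs}
If there is a complete system of load $\gamma>0$, then as $d\to\infty$ there are bipartite graphs of minimum degree at least $(2\gamma-o(1))d$ that are pandichotomous on~$\Sp^{d-1}$ and in~$\R^d$.
\end{lemma}

\begin{proof}
Let the system have dimension~$K$ and graph~$H$. By adding a disjoint copy with the two classes exchanged, we may assume that $U=\{u_1,\dots,u_n\}$ and $W=\{v_1,\dots,v_n\}$. Let $L$ be the largest multiple of~$n$ with $D:=(L+n+1)K\le d-2$. For $i\in[L]$, obtain~$H_i$ from~$H$ by shifting all indices by~$i$ modulo~$n$. It carries a complete system~$M^i$, which we extend by zero matrices to the non-edges. For every vertex~$w$,
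\[
  \sum_{i=1}^L\deg_{H_i}(w)=\Delta:=L|E|/n=2\gamma KL=(2\gamma-o(1))d.
\]
For each~$i$ and each signing of~$H_i$, fix one witness.

\emph{The matrices.} Split $\R^D$ into $L+n+1$ blocks of size~$K$. Let $E_{r,s}(M)$ be the $D\times D$ matrix with $M$ in block $(r,s)$ and zeros elsewhere. For a large number~$T$ and $i\in[L]$, set
\[
  g_{u_a,i}=I-T\,E_{i,i+a}(I),\qquad
  g_{v,i}=I+T\sum_{b=1}^nE_{i+b,\,i+n+1}(M^i_{u_bv})\quad(v\in W).
\]
Then
\begin{equation}\label{eq:frames}
  g_{u_a,i}^{-1}\,g_{v,i}=g_{v,i}+T\,E_{i,i+a}(I)+T^2E_{i,\,i+n+1}(M^i_{u_av}).
\end{equation}
Only finitely many vectors $y\in\R^D$ have the property that each block $y[r]$ is zero or belongs to one of the fixed witnesses. Thus we can fix~$T$ so large that for any two such vectors $y,y'$ and all $u\in U$, $v\in W$, and~$i$,
\begin{equation}\label{eq:dominate}
  \operatorname{sgn}\bigl(y^\top g_{u,i}^{-1}g_{v,i}\,y'\bigr)
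  =\operatorname{sgn}\bigl(y[i]^\top M^i_{uv}\,y'[i+n+1]\bigr)
\end{equation}
whenever the right-hand side is nonzero.

Let $S$ consist of~$I$ and all $g_{w,i}$, and let $S^\ell$ be the set of products of $\ell$ elements of~$S$. The matrices $s-I$, for $s\in S$, are strictly upper triangular. So each element of~$S^\ell$ is a linear combination of the finitely many products of fewer than~$D$ of them, with integer coefficients between $0$ and~$\ell^D$. Hence $|S^\ell|$ is bounded by a polynomial in~$\ell$. For $\varepsilon=1/(3\Delta^2)$, some $F=S^\ell$ therefore satisfies $|FS|\le(1+\varepsilon)|F|$.

\emph{The graph.} For $f\in F$ and $i\in[L]$, let $H_{f,i}$ be the copy of~$H_i$ in which $w$ is renamed $(fg_{w,i},w)$. Let $G_0$ be the union of these copies. For each~$i$, a vertex lies in at most one copy~$H_{f,i}$. If an edge of~$H_{f,i}$ joins $(\alpha,u_a)$ and $(\alpha',v)$, then $\alpha^{-1}\alpha'$ is the matrix~\eqref{eq:frames}. The first block row in which it differs from~$I$ is row~$i$. So the edge determines~$i$, and the copies are edge-disjoint.

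Given a signing of~$G_0$, take the fixed witness for its restriction to each copy. For a vertex $(\alpha,w)$, form $y\in\R^D$ as follows. Whenever the vertex lies in a copy~$H_{f,i}$, put its witness vector for that copy into block~$i$ if $w\in U$, and into block $i+n+1$ if $w\in W$. All other blocks are zero. Place the vertex at $(\alpha^{-1})^\top y$ if $w\in U$, and at $\alpha y$ if $w\in W$. Along an edge of~$H_{f,i}$ the scalar product is $y^\top g_{u,i}^{-1}g_{v,i}\,y'$, which has the required sign by~\eqref{eq:dominate}.

\emph{The minimum degree.} The graph~$G_0$ has $\Delta n|F|$ edges and maximum degree at most~$\Delta$. Each of its classes has between $n|F|$ and $(1+\varepsilon)n|F|$ vertices. So the deficits $\Delta-\deg(\cdot)$ sum to at most $\varepsilon\Delta n|F|\le n|F|/3$ in each class. Call a vertex \emph{deficient} if its deficit is positive, and \emph{spare} if neither it nor any neighbor is deficient. Each class has at least $(1-\varepsilon\Delta-\varepsilon\Delta^2)n|F|\ge n|F|/3$ spare vertices. Join every deficient vertex to as many spare vertices of the other class as its deficit requires, using no spare vertex twice. The resulting bipartite graph~$G$ has minimum degree at least~$\Delta$.

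Two more coordinates handle the new edges, one coordinate for each class. In the coordinate of a class, its deficient vertices get a large value~$T'$, their new neighbors get $\pm T'$ according to the sign of the new edge, and all other vertices get zero. This changes no scalar product along an edge of~$G_0$, and for large~$T'$ it gives all new edges their required signs. Since $D+2\le d$, Observation~\ref{obs:sphere} applies.
\end{proof}

\subsection{From Almost All Signings to All Signings}

With $Q$ additional blocks of coordinates, a vertex can choose among $Q$ ways to store its data. A bilinear form can react to all $Q^2$ pairs of choices, and this quadratic gain is enough for the Local Lemma.

\begin{lemma}\label{lem:boost}
Let $n\ge2$, $Q=n^3$, and $L=\lfloor n^4/6\rfloor$. If a system of dimension~$K$ on~$K_{n,n}$ realizes all but at most a fraction $1/(3n^6)$ of the signings, then $K_{nL,nL}$ has a complete system of dimension $(L+Q)K$.
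\end{lemma}

\begin{proof}
Call a signing of~$K_{n,n}$ \emph{bad} if the given system~$M$ does not realize it. Choose independent uniformly random signings~$\eta^{ab}$, for $a,b\in[Q]$. For fixed~$\sigma$, the probability that $\sigma\eta^{ab}$ is bad for at least $n^2$ pairs $(a,b)$ is at most $(Q^2/(3n^6))^{n^2}=3^{-n^2}$. By a union bound, we can fix the~$\eta^{ab}$ so that every~$\sigma$ has fewer than $n^2$ such pairs.

Let the classes of $K_{nL,nL}$ be $U\times[L]$ and $W\times[L]$, and split its vectors into $L+Q$ blocks of size~$K$. To the edge between $(u,i)$ and $(v,j)$ we assign the bilinear form
\begin{equation}\label{eq:select}
  (x,y)\longmapsto\sum_{a,b\in[Q]}\eta^{ab}_{uv}\;T^{-a^2-b^2}\;x[j+a]^\top M_{uv}\,y[i+b],
\end{equation}
where $T$ is large.

A signing of $K_{nL,nL}$ consists of signings $\sigma^{ij}$ of~$K_{n,n}$, for $i,j\in[L]$. Choose $a_1,\dots,a_L$, $b_1,\dots,b_L\in[Q]$ independently and uniformly. The event that $\sigma^{ij}\eta^{a_ib_j}$ is bad has probability less than $n^2/Q^2=n^{-4}$, and it shares a variable with $2L-2$ other such events. As $2eL\le n^4$, the Local Lemma gives a choice for which every $\sigma^{ij}\eta^{a_ib_j}$ has a witness~$\xi^{ij}$. For all $i,j$ set
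\[
  x_{(u,i)}[j+a_i]=T^{2a_i(j+a_i)}\,\xi^{ij}_u,\qquad
  x_{(v,j)}[i+b_j]=T^{2b_j(i+b_j)}\,\xi^{ij}_v,
\]
and let the remaining blocks be zero. Block~$r$ of $x_{(u,i)}$ is then $T^{2a_ir}$ times a vector that does not depend on~$T$, and similarly for $x_{(v,j)}$. So the term $(a,b)$ in~\eqref{eq:select} is a constant multiple of $T^{c-(a-a_i)^2-(b-b_j)^2}$, where $c$ does not depend on $(a,b)$. The term $(a_i,b_j)$ is nonzero with sign~$\sigma^{ij}_{uv}$, and it dominates for large~$T$. There are finitely many signings, so one~$T$ works for all of them.
\end{proof}

\subsection{Realizing Almost All Signings}

We use matrices of rank one. Each vertex then writes a sign on each of its edges, and an edge receives the product of its two signs. This is a version of the parity machine from the theory of neural networks~\cite{BHK,MD}. The words that a vertex can write come from a Lawrence oriented matroid~\cite{LW}. We analyze them through their distance distribution after a random permutation, as is customary for turbo codes~\cite{BM}. No results from these papers are needed.

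Let $p=2/15$, let $n$ be a multiple of~$15$, and let $R\ge30$ be an integer constant to be fixed in Lemma~\ref{lem:distance}. A \emph{key} is an array of signs $f_t(j)$, for $t\in[n]$ and $j\in\mathbb Z/R\mathbb Z$. Put $g_t(j)=f_1(j)\cdots f_t(j)$. The \emph{height} of a word $c\in\{\pm1\}^n$ is the least~$h$ for which there are integers $0\le j_1\le\dots\le j_n\le h$ and signs $s_0,\dots,s_h$ with
\[
  c_t=s_{j_t}\,g_t(j_t)\qquad\text{for all }t\in[n].
\]

\begin{lemma}\label{lem:height}
For every key and every~$h$, there are $a_1,\dots,a_n\in\R^{h+1}$ such that each word of height at most~$h$ has the form $(\operatorname{sgn}\langle a_t,x\rangle)_{t\in[n]}$ for some $x\in\R^{h+1}$. Changing one letter of a word increases its height by at most~$2R$.
\end{lemma}

\begin{proof}
Let $a_t=(9^{tj}g_t(j))_{j=0}^h$. Given a word with its $j_t$ and~$s_j$, let $t_i$ be the first~$t$ with $j_t\ge i$, or $n+1$ if there is none. Put $x_j=s_j\prod_{i=1}^j3^{1-2t_i}$. In the sum $\langle a_t,x\rangle$, term~$j$ divided by term $j-1$ has absolute value $3^{2(t-t_j)+1}$. This is at least~$3$ for $j\le j_t$ and at most $1/3$ for $j>j_t$. So term~$j_t$, whose sign is~$c_t$, outweighs all others together.

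To change letter~$t$, add $R$ to~$j_t$ and $2R$ to $j_{t+1},\dots,j_n$. The values of~$g$ stay the same. The positions before, at, and after~$t$ now use disjoint sets of indices, so their signs~$s_j$ can be chosen separately.
\end{proof}

We parametrize words of small height as follows. For $w\in\{0,1\}^n$ let $j_t=w_1+\dots+w_t$ and $|w|=j_n$, and define $c(w)=(c_1,\dots,c_n)$ by
\begin{equation}\label{eq:encoder}
  c_0=1,\qquad c_t=(-1)^{w_t}f_t(j_{t-1})\,c_{t-1}.
\end{equation}
If $w_t=0$, then $c_tg_t(j_t)=c_{t-1}g_{t-1}(j_{t-1})$. Hence $c(w)$ has height at most~$|w|$.

\begin{lemma}\label{lem:distance}
Choose a key and two vectors $w,w'\in\{0,1\}^n$ with $|w|=|w'|=pn$ independently and uniformly at random. Let $A_k$ be the probability that $c(w)$ and $c(w')$ have Hamming distance~$k$. If $R$ is large enough, then there is a constant~$C$ such that $A_k^2\le Cn^5\,2^{-n}\binom nk$ for all $n$ and~$k$.
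\end{lemma}

\begin{proof}
For $0<x\le1$ and $z>0$ consider
\[
  Z_\pm=\mathbb E\sum_{w,w'\in\{0,1\}^n}z^{|w|+|w'|}\,x^{\operatorname{dist}(c(w),\,\pm c(w'))},
\]
where the expectation is over the key. We run~\eqref{eq:encoder} for both words at once, with $c'_0=\pm1$. The \emph{state} after step~$t$ is the residue $j_t-j'_t\in\{1,\dots,R-1\}$ modulo~$R$ if this residue is nonzero, and otherwise it is the sign $+$ or $-$ of $c_tc'_t$. Step~$t$ has weight $z^{w_t+w'_t}$, multiplied by~$x$ if $c_t\ne c'_t$.

In a step from state~$\pm$, the product of the two letters changes exactly if $w_t\ne w'_t$. In a step from any other state, the new product is uniformly random given the past, because two different fresh entries of the key are used. Thus $Z_\pm=(\mathcal T^n\mathbf 1)(\pm)$ for the nonnegative operator
\begin{align*}
 (\mathcal T\varphi)(+)&=(1+z^2)\,\varphi(+)+zx\,\bigl(\varphi(1)+\varphi(R-1)\bigr),\\
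 (\mathcal T\varphi)(-)&=(1+z^2)x\,\varphi(-)+z\,\bigl(\varphi(1)+\varphi(R-1)\bigr),\\
 (\mathcal T\varphi)(i)&=\tfrac{1+x}2\bigl((1+z^2)\varphi(i)+z\varphi(i-1)+z\varphi(i+1)\bigr)\qquad(0<i<R),
\end{align*}
where $\varphi(0)$ and $\varphi(R)$ both stand for $(\varphi(+)+x\varphi(-))/(1+x)$.

For $0<y\le1$ define
\[
  \lambda=\frac{1+x}2\Bigl(1+z^2+zy+\frac zy\Bigr),\qquad
  \Psi=\frac{2zx}{1+x}\Bigl(\frac1{\lambda-(1+z^2)}+\frac1{\lambda-(1+z^2)x}\Bigr),
\]
and suppose that
\begin{equation}\label{eq:admissible}
  \lambda>1+z^2\qquad\text{and}\qquad\Psi\le\frac{1+y^R}{y+y^{R-1}}.
\end{equation}
Consider the positive function given by $\varphi(i)=y^i+y^{R-i}$ for $0<i<R$ and
\[
  \varphi(+)=\frac{2zx\,\varphi(1)}{\lambda-(1+z^2)},\qquad
  \varphi(-)=\frac{2z\,\varphi(1)}{\lambda-(1+z^2)x}.
\]
We have $\varphi(0)=\Psi\varphi(1)\le1+y^R$, and so $\mathcal T\varphi\le\lambda\varphi$. It follows that $Z_\pm\le C_0\lambda^n$, where $C_0=\max\varphi/\min\varphi$.

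Let $\delta=\min\{k,n-k\}/n$. We use $Z_+$ if $k\le n/2$ and $Z_-$ otherwise. Since $\binom n{pn}\ge e^{n\ent(p)}/(n+1)$, we obtain
\[
  A_k\le C_0(n+1)^2\,\lambda^nz^{-2pn}x^{-\delta n}e^{-2n\ent(p)}.
\]
Also $\binom nk\ge e^{n\ent(\delta)}/(n+1)$. So it suffices to find, for every $\delta\in[0,1/2]$, parameters $x,y,z$ that satisfy~\eqref{eq:admissible}, keep $C_0$ bounded, and give
\begin{equation}\label{eq:goal}
  \Lambda(\delta):=\ln\lambda-2p\ln z-\delta\ln x-\tfrac12\ent(\delta)\;\le\;2\ent(p)-\tfrac12\ln2=0.43877\ldots
\end{equation}

\emph{Case 1: $\delta\le0.36$.} We use the following parameters. The values of $x,y,z$ are exact, and the other entries are rounded.
\begin{center}
\begin{tabular}{lllllccc}
\toprule
range $[\delta_0,\delta_1]$ & $x$ & $y$ & $z$ & $\lambda$ & $\Psi y$ & $\Lambda(\delta_0)$ & $\Lambda(\delta_1)$\\
\midrule
$[0,\,0.06]$      & 0.15  & 0.44  & 0.33 & 1.152358 & 0.9100 & 0.4375 & 0.4378\\
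$[0.06,\,0.105]$  & 0.3   & 0.51  & 0.28 & 1.150643 & 0.9920 & 0.4385 & 0.4382\\
$[0.105,\,0.135]$ & 0.37  & 0.549 & 0.26 & 1.153491 & 0.9993 & 0.4384 & 0.4383\\
$[0.135,\,0.17]$  & 0.425 & 0.571 & 0.24 & 1.150656 & 0.9950 & 0.4385 & 0.4384\\
$[0.17,\,0.235]$  & 0.5   & 0.619 & 0.22 & 1.154994 & 0.9956 & 0.4378 & 0.4381\\
$[0.235,\,0.36]$  & 0.65  & 0.72  & 0.18 & 1.164900 & 0.9774 & 0.4385 & 0.4383\\
\bottomrule
\end{tabular}
\end{center}
Each row has $\lambda>1+z^2$ and $\Psi y<1$, so~\eqref{eq:admissible} holds for large~$R$. For fixed parameters, $\Lambda$ is convex in~$\delta$. As~\eqref{eq:goal} holds at both ends of each range, it holds throughout.

\emph{Case 2: $0.36\le\delta\le1/2$.} Let $z=p/(1-p)=2/13$ and $x=\sqrt{\delta/(1-\delta)}\in[3/4,1]$. Put $\tau=(1-x)/(1+x)\in[0,1/7]$, and let $y=e^{-\theta}$, where $\theta\ge0$ is defined by
\[
  \cosh\theta=1+\frac{(1+z)^2}{2z}\bigl(\sqrt{1+\tau^2}-1\bigr)
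  =1+\frac{225}{52}\bigl(\sqrt{1+\tau^2}-1\bigr)\ge1+2.1\tau^2.
\]
Then $\lambda=(1+z)^2\sqrt{(1+x^2)/2}$, and~\eqref{eq:goal} holds with equality.

To check~\eqref{eq:admissible}, let $\kappa=(1+z^2)/(2z)=173/52$, so that $\kappa^2<11.1$. The denominators $\lambda-(1+z^2)$ and $\lambda-(1+z^2)x$ equal $(1+x)z(\cosh\theta\mp\kappa\tau)$ and are positive. Hence
\[
  \Psi=\frac{(1-\tau^2)\cosh\theta}{\cosh^2\theta-\kappa^2\tau^2}
  \le\frac1{\cosh\theta-\kappa^2\tau^2}\le\frac1{1-9\tau^2}\le1+12\tau^2.
\]
On the other hand, $\sinh\theta\ge2\tau$ and thus $\theta\ge\tau$. By concavity, $\tanh(14\tau)\ge7\tau\tanh2\ge6\tau$. As $R\ge30$, we get
\[
  \frac{1+y^R}{y+y^{R-1}}=\cosh\theta+\sinh\theta\,\tanh\bigl((R/2-1)\theta\bigr)\ge1+12\tau^2 .
\]
Finally, $\varphi$ is positive and depends continuously on $\delta\in[0.36,1/2]$, so $C_0$ is bounded.
\end{proof}

\begin{lemma}\label{lem:most}
For all large multiples~$n$ of~$15$, there is a system of dimension $(p+o(1))n$ on~$K_{n,n}$ that realizes all but at most a fraction $e^{-2n}$ of the signings.
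\end{lemma}

\begin{proof}
For every vertex~$v$, choose a key and an ordering of the $n$ edges at~$v$, all independently and uniformly. We call these choices the \emph{design}. Next, let every vertex choose a uniformly random $w_v\in\{0,1\}^n$ with $|w_v|=pn$ and write the word $c(w_v)$ on its edges. Let $\sigma$ assign to each edge the product of its two letters. Let $\sigma'$ be obtained from the same design with fresh choices of the~$w_v$.

The letters of~$v$ in the two samples differ exactly on a given set~$J$ of its edges with probability $\pi(J)=A_{|J|}/\binom n{|J|}$, independently for different~$v$. We have $\sigma=\sigma'$ exactly if on every edge both letters differ or neither does. Writing $D_v$ for the set of edges of $D\subseteq E$ at~$v$, we obtain from the Cauchy--Schwarz inequality and Lemma~\ref{lem:distance} that
\[
  \Pr[\sigma=\sigma']=\sum_{D\subseteq E}\;\prod_{u\in U}\pi(D_u)\prod_{v\in W}\pi(D_v)
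  \le\Biggl(\sum_{k=0}^n\frac{A_k^2}{\binom nk}\Biggr)^{\!n}\le2^{-n^2}(2Cn^6)^n .
\]
Fix a design for which the conditional probability obeys this bound. The set~$S$ of possible values of~$\sigma$ then has density at least $(2Cn^6)^{-n}$. By~\eqref{eq:conc} with $m=n^2$ and $t=n^{3/2}$, all but at most a fraction $e^{-2n}$ of the signings differ from an element of~$S$ in $O(n^{3/2}\sqrt{\ln n})\le n^{5/3}$ edges.

Consider such a signing, and call these edges \emph{wrong}. We correct a wrong edge by changing the letter of its endpoint in~$U$ if that endpoint has at most $n^{5/6}$ wrong edges, and the letter of its endpoint in~$W$ otherwise. At most $n^{5/6}$ vertices of~$U$ exceed this limit, so no vertex changes more than $n^{5/6}$ letters. By Lemma~\ref{lem:height}, all corrected words have height at most $h=pn+2R\lceil n^{5/6}\rceil$.

For a vertex~$v$ and an edge~$e$ at~$v$, let $a^v_e\in\R^{h+1}$ be the vector from Lemma~\ref{lem:height} for the key of~$v$ and the position of~$e$. The matrices $M_{uv}=a^u_{uv}(a^v_{uv})^\top$ form the desired system.
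\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Lemmas~\ref{lem:most} and~\ref{lem:boost} give complete systems of load
\[
  \frac{(nL)^2}{(L+Q)\,(p+o(1))n\cdot2nL}=\frac1{2p}+o(1).
\]
So $\beta\ge1/(2p)=3.75$. The forms of a system are quadratic polynomials in $K\,|U\cup W|$ variables, so $\beta\le\log_{8/5}9<4.675$ by Lemma~\ref{lem:patterns}. Part~(b) follows from Lemma~\ref{lem:graphs} by letting $\gamma$ tend to~$\beta$. For part~(a), the identity
\[
  1-\norm{x-y}^2=\bigl\langle(2x,\,1-\norm x^2,\,-1),\;(y,\,1,\,\norm y^2)\bigr\rangle
\]
shows that identity matrices form a complete system of dimension $d+2$ on every bipartite graph that is pandichotomous in~$\R^d$. Its load is at most~$\beta$, and the same holds for all subgraphs.
\end{proof}

Theorems~\ref{thm:tight}, \ref{thm:upper}, and~\ref{thm:dense}, the upper bounds from~\cite{source}, and the inequality $\psd(G)\ge\ped(G)-1$ combine to give the following.

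\begin{corollary}
Every graph~$G$ with $\dg(G)\ge2$ satisfies
\[
  \frac{\dg(G)}{9.35}<\ped(G)\le\dg(G)\qquad\text{and}\qquad
  \frac{\dg(G)}{9.35}-1<\psd(G)\le\dg(G)-1 .
\]
For every value of the degeneracy, some bipartite graph attains both upper bounds. In neither lower bound can $9.35$ be replaced by a constant smaller than~$7.5$, even for bipartite graphs.
\end{corollary}

\section{Conclusion}

The largest pandichotomic Euclidean dimension for a given degeneracy is now known exactly, and the smallest is known asymptotically up to a factor of~$5/4$. We leave the following problems open.
\begin{itemize}
\item What is the value of~$\beta$? By Lemma~\ref{lem:boost}, a better lower bound only requires better systems on~$K_{n,n}$ for random signings.
\item Is $\beta$ also the asymptotically optimal constant for graphs that are not bipartite?
\item The graphs from Lemma~\ref{lem:graphs} are very large. Can the same density be achieved with a number of vertices polynomial in~$d$?
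\item What is the largest possible number of edges per vertex for $d=1$ and for $d=2$?
\end{itemize}

\end{document}
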